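\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\profile}{\varphi}
\newcommand{\hilbert}{{\mathcal H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Finite monomorphic decompositions and their profile]
{Finite monomorphic decompositions and their profile: a short proof of
  quasi-polynomiality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The \emph{profile} $\profile_R(n)$ of a relational structure $R$ is
  the number of its $n$-element substructures up to isomorphism.
  M.~Pouzet and N.~M.~Thi\'ery proved that, if $R$ has a finite
  monomorphic decomposition with $k$ infinite blocks, then the series
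  $\sum_n\profile_R(n)Z^n$ is a rational fraction with denominator
  $(1-Z)(1-Z^2)\cdots(1-Z^k)$. We give a one-page proof, which uses
  only an exchange of two elements, a lexicographic comparison, and
  inclusion--exclusion. The same exchange yields the exact degree of
  growth of the profile.
\end{abstract}

\maketitle

\section{Presentation}

Let $R:=(E,(\rho_i)_{i\in I})$ be a \emph{relational structure}: each
$\rho_i$ is a relation of finite arity on the set $E$. We put no bound
on the number of relations or on their arities. A \emph{local
  isomorphism} of $R$ is an isomorphism between the structures induced
on two subsets of $E$. Two finite subsets $A$ and $B$ have the same
\emph{type}, written $A\approx B$, if some local isomorphism maps $A$
onto $B$. Let $\profile_R(n)$ be the number of types of $n$-element
subsets. The function $\profile_R$ is the \emph{profile} of $R$; when
its values are finite, its generating series is
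\[
  \hilbert_R:=\sum_{n\geq 0}\profile_R(n)Z^n .
\]

A \emph{quasi-polynomial} is a polynomial in $n$ whose coefficients
depend periodically on $n$. Pouzet and Thi\'ery~\cite{PT05}
conjectured that, under mild hypotheses on $R$, a polynomially bounded
profile is eventually a quasi-polynomial. This holds for
graphs~\cite{BBSS09} and for tournaments~\cite{BP10}. In support of
the conjecture they introduced the structures with a \emph{finite
  monomorphic decomposition}, and proved that their generating series
is rational, with an explicit denominator~\cite[Theorem~2.16]{PT05}.
The journal version~\cite{PT13} also determines the degree of the
quasi-polynomial.

The aim of this note is to give a simpler proof of their theorem (cf.
Theorem~\ref{theorem.main}). We then recover the degree by a separate
short argument (cf. Theorem~\ref{theorem.degree}). Both proofs are
self-contained.

We keep the plan of~\cite{PT05}, which is itself related to the work
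of Garsia and Stanton~\cite{GS84}: select an extremal representative
of each type, show that it stays extremal when a layer of new elements
is added, and count. The difficulty lies in the second step.
In~\cite{PT05} this step rests on the theory of largest monomorphic
parts and on five claims, which show that an isomorphism matches the
enlarged blocks with whole blocks; ties are then broken by a further
argument. Our observation is that one need not know where the blocks
go. Once an ordering of the blocks is made part of the representative,
it is enough that \emph{the new elements are sent into distinct
  blocks}, and a single exchange proves this.

The other ingredients are known. Recording an exponent vector as a
partition together with a permutation, and comparing the partitions
lexicographically, are familiar devices in the invariant theory of
permutation groups (see~\cite{GS84,Goe95}). An exchange of elements
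occurs in Claim~4 of the proof of~\cite[Lemma~2.17]{PT05}, and Oudrar
and Pouzet describe the largest monomorphic parts in terms of such
exchanges (see~\cite[\S 7.2.5]{Oud15}). The final count is the
classical computation of the Hilbert series of a monomial ideal from
Dickson's lemma~\cite{Dic13}.

\section{The profile of a structure with a finite monomorphic
  decomposition}

Let $E_1,\dots,E_m$ be a partition of $E$ into finitely many
\emph{blocks}. For a finite subset $A$ of $E$, set
$d(A):=(|A\cap E_1|,\dots,|A\cap E_m|)$. The partition is a
\emph{finite monomorphic decomposition} of $R$ if, for all finite
$A,B\subseteq E$,
\begin{equation}\label{eq.mono}
  d(A)=d(B)\quad\Longrightarrow\quad A\approx B .
\end{equation}
We fix such a decomposition. We write $C+x$ for $C\cup\{x\}$, and $\N$
for $\{0,1,2,\dots\}$.

\subsection{Two examples}

The converse of~\eqref{eq.mono} usually fails, and this is what makes
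the profile hard to compute.

\begin{example}
  Let $R$ be the graph made of $k$ disjoint infinite cliques, taken as
  blocks. Then $A\approx B$ if and only if $d(B)$ is a rearrangement
  of $d(A)$. Types correspond to integer partitions with at most $k$
  parts, so that $\hilbert_R=\frac{1}{(1-Z)\cdots(1-Z^k)}$.
\end{example}

\begin{example}\label{example.clique}
  Let $R$ be the graph made of an infinite clique $E_1$ and an
  infinite set $E_2$ of isolated vertices. For every $n\geq1$, the
  vectors $(1,n-1)$ and $(0,n)$ give the same type. Thus a local
  isomorphism may split a block, or merge two blocks.
\end{example}

\subsection{Rationality of the generating series}

\begin{theorem}[Pouzet--Thi\'ery \cite{PT05}]\label{theorem.main}
  Suppose that $E$ is infinite and that $R$ has a finite monomorphic
  decomposition with $k$ infinite blocks. Then there is $P\in\Z[Z]$,
  with $P(0)=1$, such that
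  \[
    \hilbert_R=\frac{P(Z)}{(1-Z)(1-Z^2)\cdots(1-Z^k)}\ .
  \]
  Moreover, $\profile_R$ is eventually a quasi-polynomial of some
  degree $k'\leq k-1$, and $\profile_R(n)\sim\alpha n^{k'}$ for some
  real $\alpha>0$.
\end{theorem}

Let $A$ be a finite subset of $E$ and $\sigma$ a permutation of
$\{1,\dots,m\}$. The \emph{word of $A$ along $\sigma$} is the sequence
\[
  (a;\sigma):=(a_1,\dots,a_m,\sigma(1),\dots,\sigma(m)),
  \qquad\text{where } a_j:=|A\cap E_{\sigma(j)}| .
\]
Its \emph{weight} is $|(a;\sigma)|:=a_1+\dots+a_m$. The words of a
type are the words of all sets of that type, along all permutations.
Each type has finitely many words and, by~\eqref{eq.mono}, distinct
types have no word in common.

We compare integer sequences of equal length lexicographically. This
total order is invariant under translation. The largest word of a type
is its \emph{leading word}. Hence \emph{$\profile_R(n)$ is the number
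  of leading words of weight $n$}. A leading word satisfies
$a_1\geq\dots\geq a_m$, since the blocks may be listed in any order.

Let $e_1,\dots,e_m$ be the unit vectors of $\Z^m$, and set
$u_s:=e_1+\dots+e_s$. The next lemma plays the role
of~\cite[Lemma~2.17]{PT05}.

\begin{lemma}\label{lemma.layer}
  Let $(a;\sigma)$ be a leading word such that
  $0<a_j<|E_{\sigma(j)}|$ for $j=1,\dots,s$. Then $(a+u_s;\sigma)$ is a
  leading word.
\end{lemma}

Its proof uses the following exchange.

\begin{lemma}\label{lemma.exchange}
  Let $f$ be a local isomorphism defined on a finite set $C$ and on
  two elements $x,y\notin C$. If $f(x)$ and $f(y)$ lie in the same
  block, then $C+x\approx C+y$.
\end{lemma}

\begin{proof}
  By~\eqref{eq.mono}, we have
  $C+x\approx f(C)+f(x)\approx f(C)+f(y)\approx C+y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma.layer}]
  Let $A$ be a set with word $(a;\sigma)$. Pick
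  $t_j\in E_{\sigma(j)}\setminus A$ for $j=1,\dots,s$, so that
  $B:=A\cup\{t_1,\dots,t_s\}$ has the word $(a+u_s;\sigma)$. Let
  $(b;\pi)$ be the leading word of the type of $B$. It is the word of
  $f(B)$ along $\pi$, for some local isomorphism $f$ with domain $B$.

  The elements $f(t_1),\dots,f(t_s)$ lie in distinct blocks. Indeed,
  suppose that $f(t_i)$ and $f(t_j)$ share a block, with $i<j$. As
  $a_j>0$, we may delete from $A$ an element of $E_{\sigma(j)}$; call
  $C$ the resulting set. Then $A\approx C+t_j\approx C+t_i$,
  by~\eqref{eq.mono} and Lemma~\ref{lemma.exchange}. But $C+t_i$ has
  the word $(a+e_i-e_j;\sigma)$, which is larger than the leading word
  $(a;\sigma)$, a contradiction.

  Let $(a';\pi)$ be the word of $f(A)$ along $\pi$. We have just shown
  that $b-a'$ consists of $s$ ones and $m-s$ zeros, whence
  $b-a'\leq u_s$. Also $(a';\pi)\leq(a;\sigma)$, because
  $f(A)\approx A$. Therefore
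  \[
    (b;\pi)\ \leq\ (a'+u_s;\pi)\ \leq\ (a+u_s;\sigma).
  \]
  The right-hand side is a word of $B$, so it is the leading word of
  its type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.main}]
  Choose $c\in\N$ such that every finite block has at most $c$
  elements. The \emph{core} of a leading word $(a;\sigma)$ is
  $(\bar a;\sigma)$, where $\bar a_j:=\min(a_j,c+1)$. There are
  finitely many cores, and we count the leading words with a given
  core $(\bar a;\sigma)$.

  Let $q$ be the number of entries of $\bar a$ equal to $c+1$; these
  are its first $q$ entries. The blocks
  $E_{\sigma(1)},\dots,E_{\sigma(q)}$ have more than $c$ elements.
  Hence they are infinite, and $q\leq k$. For a leading word
  $(a;\sigma)$ with this core, $a-\bar a$ is non-negative,
  non-increasing, and zero beyond position $q$. So the leading words
  with this core are exactly the leading words among the pairwise
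  distinct sequences
  \[
    w(x):=(\bar a+x_1u_1+\dots+x_qu_q;\sigma),\qquad x\in\N^q .
  \]
  Let $U$ be the set of those $x$ for which $w(x)$ is a leading word.
  By Lemma~\ref{lemma.layer}, $U$ is closed upwards for the
  coordinatewise order. It has finitely many minimal elements. (This
  is Dickson's lemma: from any infinite sequence in $\N^q$ one
  extracts, one coordinate at a time, a non-decreasing subsequence, so
  there is no infinite antichain.) Thus $U$ is a finite union of
  orthants $y+\N^q$. The intersection of two orthants is an orthant,
  and
  \[
    \sum_{x\in y+\N^q}Z^{|w(x)|}
    =\frac{Z^{|w(y)|}}{(1-Z)(1-Z^2)\cdots(1-Z^q)}\ .
  \]
  By inclusion--exclusion, $\sum_{x\in U}Z^{|w(x)|}$ is an integer
  linear combination of such fractions. Since $q\leq k$, summing over
  the cores gives the required form of $\hilbert_R$, and
  $P(0)=\profile_R(0)=1$.

  The poles of $\hilbert_R$ are roots of unity and have multiplicity
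  at most $k$. By partial fractions, $\profile_R$ is eventually a
  quasi-polynomial. It is nonzero because $E$ is infinite, and its
  degree $k'$ is at most $k-1$. Finally, a leading word of weight
  $n>mc$ has $a_1>c$, so Lemma~\ref{lemma.layer} with $s=1$ gives
  $\profile_R(n)\leq\profile_R(n+1)$ for $n>mc$. The periodic
  coefficient of $n^{k'}$ is therefore non-decreasing, hence a
  constant $\alpha>0$.
\end{proof}

\begin{example}
  In Example~\ref{example.clique}, take $c=0$. The leading words,
  grouped by core, are as follows.
  \[
    \renewcommand{\arraystretch}{1.25}
    \begin{array}{c|l|l}
      \text{core} & \text{leading words} & \text{contribution}\\
      \hline
      (0,0;2,1) & (0,0;2,1) & 1\\
      (1,0;2,1) & (a_1,0;2,1),\ a_1\geq1 & Z/(1-Z)\\
      (1,0;1,2) & (a_1,0;1,2),\ a_1\geq2 & Z^2/(1-Z)\\
      (1,1;1,2) & (a_1,a_2;1,2),\ a_1>a_2\geq1
                & Z^3/((1-Z)(1-Z^2))\\
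      (1,1;2,1) & (a_1,a_2;2,1),\ a_1\geq a_2\geq2
                & Z^4/((1-Z)(1-Z^2))
    \end{array}
  \]
  The total is $\frac{1+Z^3}{(1-Z)(1-Z^2)}$, in agreement with
  $\profile_R(n)=n$ for $n\geq1$ (cf.~\cite[Examples~2.5]{PT05}).
\end{example}

\begin{remark}
  In~\cite{PT05}, the finite blocks call for an auxiliary monomial
  ideal, and for the cancellation of unwanted factors in the
  denominator. Here they are absorbed in the core, and these factors
  never arise.
\end{remark}

\subsection{The degree of growth}

The least number of infinite blocks in a finite monomorphic
decomposition of $R$ is its \emph{monomorphic dimension}.
In~\cite{PT13} it is defined as the number of infinite blocks of the
coarsest monomorphic decomposition. The two definitions agree, since a
finite refinement cannot have fewer infinite blocks.

\begin{theorem}[Pouzet--Thi\'ery \cite{PT13}]\label{theorem.degree}
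  In Theorem~\ref{theorem.main}, suppose that $k$ is the monomorphic
  dimension of $R$. Then $k'=k-1$ and $P(1)\neq0$.
\end{theorem}

As in~\cite{PT13}, we bound the profile from below by counting sets
which are large enough to tell the infinite blocks apart.

\begin{proof}
  Let $E_1,\dots,E_k$ be the infinite blocks, and $F$ the union of the
  finite ones. Let $i<j\leq k$. By minimality of $k$, merging $E_i$
  and $E_j$ does not give a monomorphic decomposition. So there are
  two finite sets of different types which have equally many elements
  in $E_i\cup E_j$ and in each other block. Pass from the vector $d$
  of the first to that of the second by moving one unit at a time
  between coordinates $i$ and $j$. The type changes at some step.
  Hence, by~\eqref{eq.mono}, there is a finite set $C_{ij}$ such that
  \begin{equation}\label{eq.witness}
    C+x\not\approx C+y\quad\text{whenever }
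    d(C)=d(C_{ij}),\ x\in E_i\setminus C,\ y\in E_j\setminus C .
  \end{equation}
  Fix an integer $N$ larger than $|F|$ and than every $|C_{ij}|$. Call
  a finite set \emph{fat} if it contains $F$ and at least $N$ elements
  of each infinite block.

  Let $f$ be a local isomorphism whose domain $A$ is fat, and set
  $A_i:=A\cap E_i$. If $x\in A_i$ and $y\in A_j$ with $i<j\leq k$,
  then $A\setminus\{x,y\}$ contains a set $C$ with $d(C)=d(C_{ij})$.
  By~\eqref{eq.witness} and Lemma~\ref{lemma.exchange}, $f(x)$ and
  $f(y)$ lie in distinct blocks. So no block meets two of the sets
  $f(A_1),\dots,f(A_k)$. Each of these $k$ sets has more than $|F|$
  elements, and thus meets one of the $k$ infinite blocks. It follows
  that $f(A_i)$ meets exactly one infinite block $E_{\pi(i)}$, where
  $\pi$ is a permutation of $\{1,\dots,k\}$. Then
  \[
    f(A_i)\setminus F\ \subseteq\ f(A)\cap E_{\pi(i)}
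    \ \subseteq\ f(A_i)\cup f(F),
  \]
  so that $|f(A)\cap E_{\pi(i)}|$ differs from $|A_i|$ by at most
  $|F|$.

  Consequently, $d$ takes at most $M:=k!\,(2|F|+1)^k$ values on the
  fat sets of a given type. Set $n_0:=|F|+kN$. On the fat sets of size
  $n_0+n$, the map $d$ takes $\binom{n+k-1}{k-1}$ values. Therefore
  \[
    \profile_R(n_0+n)\geq\frac1M\binom{n+k-1}{k-1}
    \qquad\text{for all } n\geq0 .
  \]
  This forces $k'=k-1$. It also gives
  $(1-z)^k\hilbert_R(z)\geq z^{n_0}/M$ for $0<z<1$. Letting $z$ tend
  to $1$, we obtain $P(1)/k!\geq 1/M>0$.
\end{proof}

\end{document}
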